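\documentclass[aps,pra,reprint,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Encoding-adapted measurements for single-reference operator banks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Block-commuting measurement schemes are usually judged by group counts on
small molecules, which show neither how the saving scales nor what limits it.
We determine the scaling for the reusable Pauli bank of the Dyadic Adaptive
Clifford-Algebra Subspace Eigensolver (DA-CASE), taken to be all even Majorana
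monomials of degree at most \(2d\) on \(n\) modes.  With the Jordan--Wigner
encoding and \(b\) contiguous blocks, the optimal number of preparations per
sample of every word is \(\Theta(n^{d+\min(d,\lfloor b/2\rfloor)})\).  All but
the top few levels of the dyadic hierarchy therefore save only a constant
factor.  A ternary-tree encoding with one entangling block of \(k\) qubits
lowers the cost to \(O(n^{2d}/k^d)\).  No tree with connected blocks of that
size does better, even with adaptive non-Clifford readout.  Trees are
nevertheless not optimal.  We prove that some ancilla-free encoding, in which
determinants remain computational-basis states, covers the bank with
\(O(n^{2d-c_d})\) qubit-wise-commuting settings, where \(c_d>0\).  The
constant we obtain is very small, and all results are asymptotic theorems
without numerical or hardware tests.  They give tight scaling laws for the
hierarchy and show that the \(n^{2d}\) cost of single-qubit readout can be
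beaten by changing the encoding.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Quantum subspace expansion estimates energies from a projected pencil
\cite{mcclean}.  For one reference \(\rho\) and generators \(A_i\), its
entries are
\begin{equation}
 S_{ij}=\Tr(\rho A_i^\dagger A_j),\qquad
 H_{ij}=\Tr(\rho A_i^\dagger HA_j).
 \label{eq:pencil}
\end{equation}
Utama and Dipojono's DA-CASE reads these entries from one cached bank of Pauli
expectations \cite{dacase}.  It groups words that commute on every block of
\(k\) qubits, so that \(k=1\) is qubit-wise commutation (QWC)
\cite{verteletskyi} and \(k=n\) is full commutation.  On an eight-qubit H$_4$
bank the number of settings falls from \(913\) to \(64\) between these
endpoints.  The authors claim neither optimality nor scaling, and their later
benchmarks also concern small banks \cite{toolkit,planning}.  Block
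commutation was studied earlier by DalFavero \emph{et al.}, who anticipated a
smooth interpolation between the endpoints for molecular Hamiltonians
\cite{dalfavero}.

One endpoint is understood.  There are \(\Theta(n^{2d})\) Majorana monomials
of degree \(2d\).  With unrestricted single-copy readout, order \(n^d\) copies
are necessary and, up to a logarithm, sufficient to estimate them to constant
precision \cite{bonet,zhao,king}.  For single-qubit readout, Jiang
\emph{et al.} report \((2n+1)^d\epsilon^{-2}\) repetitions in the balanced
ternary-tree encoding \cite{jiang}.  Their factor \((2n+1)^d\) is the
attenuation of the signal, however, and must be squared to give a number of
repetitions.  Theorem~\ref{thm:tree} below shows that the reported scaling is
unattainable in any tree encoding.  With this correction, we know of no
earlier ancilla-free encoding in which single-qubit readout improves on the
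exponent \(2d\).

This leaves the following question.
\begin{quote}
How many preparations does the bank require at block size \(k\), and how much
of that cost can a better encoding remove?
\end{quote}

We give three answers.
\begin{enumerate}
 \item Under Jordan--Wigner (JW), the cost is a staircase in the number of
 blocks.  With \(2d\) or more blocks it is \(\Theta(n^{2d})\).
 \item A tree encoding with a single entangling block gains a factor of order
 \(k^d\) at every block size.  This is optimal among trees with connected
 blocks.
 \item Outside the tree family, QWC settings alone achieve
 \(O(n^{2d-c_d})\), with no extra qubits.
\end{enumerate}

The third statement is the main result.  The first two use the Majorana
pairings of Refs.~\cite{bonet,zhao} and the commutation-index method of
Refs.~\cite{cchl,king,anschuetz}.  The third borrows an idea from the
induced-matching covers of Alon, Moitra, and Sudakov \cite{ams}: split the
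objects into cells within which cross pairs are atypical, and then color each
cell greedily.

\section{Method}
\label{sec:method}

\subsection{One bank for every pencil}
\label{sec:bank}

An \emph{encoding} of \(n\) modes is a list
\(\gamma_1,\dots,\gamma_{2n}\) of pairwise anticommuting Pauli words on
exactly \(n\) qubits.  For \(S\subseteq[2n]\), let \(\gamma_S\) be the product
of the corresponding words.  Phases are dropped throughout, so all words are
Hermitian.  The \emph{complete bank} is
\begin{equation}
 \mathcal W_d=\{\gamma_S:\ |S|=2,4,\dots,2d\},\qquad W=|\mathcal W_d|.
\end{equation}

Suppose the generators are even and of degree at most \(2g\), and that \(H\)
and the observables are even and of degree at most four.  Every projected
entry and every selection score is then a function of the expectations of
\(\mathcal W_{2g+2}\).  Conversely, each word of that bank occurs for some
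such choice.  Single and double excitations correspond to \(d=6\), whether
they are used whole or word by word.  The Hamiltonian alone corresponds to
\(d=2\).  Changing the encoding changes the qubit form of the words but leaves
Eq.~\eqref{eq:pencil} and its Ritz values unchanged.

\subsection{Tree encodings}
\label{sec:trees}

Take a rooted tree with one qubit at each of \(n\) nodes.  Every node has three
downward edges, labelled \(X\), \(Y\), and \(Z\), and each ends at another node
or at one of \(2n+1\) leaves.  The word of a leaf is the product of the labels
on its path from the root.  Discarding one leaf gives an encoding
\cite{vlasov,jiang,bonsai}.  JW is obtained when the nodes form a path.

Let \(A\) be a connected set of nodes, and call the edges leaving \(A\) its
\emph{ports}.  The restriction to \(A\) of a leaf's word depends only on the
port \(p\) through which that leaf is reached.  Denote this restriction by
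\(\Gamma_p\).  The upward port gives the identity, and the \(2|A|+1\) downward
ports give pairwise anticommuting words.  A partition of the qubits is
\emph{connected} if each block is a connected set of nodes.  Contiguous JW
blocks are an example.

\subsection{Dressed encodings}
\label{sec:dressed}

Split the qubits into \(n_0\) \emph{mode qubits} and \(m=n-n_0\) \emph{shared
qubits}.  Let \(B_1,\dots,B_{n_0}\) be arbitrary Pauli words on the shared
qubits, and let \(K_1,\dots,K_{2m}\) be the JW words on those qubits.  For
\(u\le n_0\) and \(j\le2m\), set
\begin{align}
 \gamma_{2u-1}&=X_uB_u\prod_{v<u:\,[B_u,B_v]=0}Z_v,\nonumber\\
 \gamma_{2u}&=Y_uB_u\prod_{v<u:\,[B_u,B_v]=0}Z_v,\label{eq:dress}\\
 \gamma_{2n_0+j}&=K_j\prod_{v\le n_0:\,[K_j,B_v]=0}Z_v .\nonumber
\end{align}

\begin{lemma}
\label{lem:dress}
Equation~\eqref{eq:dress} is an encoding of \(n\) modes in which every
occupation operator is diagonal.
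\end{lemma}

\begin{proof}
Compare a word of mode \(v\le n_0\) with a word of any later mode.  On the
mode qubits they can anticommute only at \(v\).  They do so exactly when their
shared parts commute, so the full words anticommute.  The two words of mode
\(v\) differ only by \(X_v\) versus \(Y_v\), and the last \(2m\) words
anticommute because the \(K_j\) do.  Finally,
\(\gamma_{2v-1}\gamma_{2v}\propto Z_v\), and each \(K_{2j-1}K_{2j}\) is
diagonal.
\end{proof}

The shared qubits are therefore not ancillas.  They carry \(m\) physical modes
and may be in any state.  Every determinant is a computational-basis state up
to a phase.

\subsection{Registers and separated tuples}
\label{sec:registers}

Let \(\mathcal X\) be a set of \(N\) \emph{labels}, and fix an integer \(t\).
A \emph{register} \(\ell\) consists of
\begin{itemize}
 \item \(t\) shared qubits, with pairwise anticommuting words
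 \(\Lambda^\ell_1,\dots,\Lambda^\ell_t\) on them;
 \item a domain \(U_\ell\subseteq\mathcal X\);
 \item a symbol map \(\sigma_\ell:U_\ell\to[t]\).
\end{itemize}
Different registers use disjoint qubits.  Define
\begin{equation}
 B(a)=\prod_{\ell:\,a\in U_\ell}\Lambda^\ell_{\sigma_\ell(a)} .
 \label{eq:label-word}
\end{equation}
Divide the first \(n_0\) modes into consecutive \emph{bins} of \(N\) modes,
with each label occurring once per bin.  In Eq.~\eqref{eq:dress}, give the mode
\((\beta,a)\) with bin \(\beta\) and label \(a\) the word \(B(a)\).

In a tuple \(\bm a=(a_1,\dots,a_{2d})\) of labels, positions \(2s-1\) and
\(2s\) form \emph{link} \(s\).  Registers \(\ell_1,\dots,\ell_d\) \emph{serve}
\(\bm a\) if, for every \(s\), the two labels of link \(s\) lie in
\(U_{\ell_s}\) and have the same symbol there.  Two tuples \(\bm a,\bm a'\) are
\emph{separated} if some \(\ell_1,\dots,\ell_d\) serve both and
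\begin{enumerate}
 \item[(S1)] \(\sigma_{\ell_s}(a_{2s})\ne\sigma_{\ell_s}(a'_{2s})\) for every
 \(s\);
 \item[(S2)] if \(a_x,a'_y\in U_\ell\) for a register \(\ell\), then \(x\) and
 \(y\) belong to the same link \(s\), and \(\ell=\ell_s\).
\end{enumerate}

Fix bins \(\beta_1<\dots<\beta_{2d}\) and, for each position, one of the two
Majorana words of a mode.  Let \(P(\bm a)\) be the product of the chosen words
of the modes \((\beta_x,a_x)\).

\begin{lemma}
\label{lem:separated}
If \(\bm a\) and \(\bm a'\) are separated, then \(P(\bm a)\) and \(P(\bm a')\)
commute qubit-wise.
\end{lemma}

\begin{proof}
By (S2), only link \(s\) of each tuple acts on \(\ell_s\).  Its two factors
are equal and cancel.  On any other register, (S2) makes at least one of the
two words the identity.  This settles the shared qubits.

On the mode qubits, each word is \(X\) or \(Y\) at its own \(2d\) modes and
\(I\) or \(Z\) elsewhere.  The two sets of modes are disjoint by (S1).  By
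symmetry, it suffices to show that \(P(\bm a)\) is the identity at
\(v=(\beta_y,a'_y)\).

Conditions (S1) and (S2) imply that \(B(a_x)\) anticommutes with \(B(a'_y)\)
when \(x\) and \(y\) share a link, and commutes with it otherwise.  The link
containing \(y\) thus contributes no \(Z_v\) in Eq.~\eqref{eq:dress}.  The two
modes of any other link both precede \(v\) or both follow it, so they
contribute zero or two factors \(Z_v\).
\end{proof}

\section{Evaluation}
\label{sec:evaluation}

\subsection{Cost contract}
\label{sec:contract}

Fix an encoding and a partition into blocks.  A \emph{setting} is a set of
words whose restrictions commute on every block.  Let \(G\) be the least number
of settings that cover \(\mathcal W_d\).  Let \(G^*\) be the least number for
which some random setting contains each word with probability at least
\(1/G^*\).  Thus \(G^*\) counts preparations per sample of every word under
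the best allocation.

Drawing settings independently and applying a union bound gives
\begin{equation}
 G^*\le G\le1+G^*\ln W .
\end{equation}
By the Chernoff and Hoeffding bounds,
\(O(G^*\epsilon^{-2}\log(W/\delta))\) preparations estimate all words to error
\(\epsilon\) with probability \(1-\delta\).  The degree \(d\) is fixed.  Implied
constants depend only on \(d\), and \(n\) is large in terms of \(d\).

\subsection{Lower-bound tests}
\label{sec:tests}

The first test is the argument of Refs.~\cite{cchl,king}, restricted to product
states.  It also applies to readout outside the Clifford hierarchy.

\begin{lemma}
\label{lem:test}
Let \(\mathcal F\subseteq\mathcal W_d\) satisfy
\(\sum_{P\in\mathcal F}\av{P}_\phi^2\le\Delta\) for every pure state \(\phi\)
that is a product over the blocks.  Then \(G^*\ge|\mathcal F|/\Delta\).

Suppose also that a protocol measures \(T\) copies one at a time, possibly
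adaptively, with POVMs separable across the blocks.  If, for every state and
each \(P\in\mathcal F\), it estimates \(\av P\) to error \(\epsilon\le1/6\)
with probability at least \(2/3\), then
\begin{equation}
 T\ge\frac{2|\mathcal F|}{81\,\Delta\,\epsilon^2}.
 \label{eq:copies}
\end{equation}
\end{lemma}

\begin{proof}
A setting has a common eigenstate that is a product over the blocks.  It
therefore contains at most \(\Delta\) words of \(\mathcal F\), which proves the
first claim.

For the second, refine each POVM into elements proportional to product
projectors \(\ket\phi\bra\phi\).  Replacing \(\rho_0=I/2^n\) by
\(\rho_P=(I+3\epsilon P)/2^n\) multiplies the probability of outcome \(\phi\)
by \(1+3\epsilon\av P_\phi\).  Under \(\rho_0\), the conditional mean of
\(\av P_\phi\) is zero at every step.  Since \(-\ln(1+x)\le-x+x^2\) for
\(|x|\le1/2\), the laws \(p_0\) and \(p_P\) of the outcome record obey
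\begin{equation}
 \frac1{|\mathcal F|}\sum_{P\in\mathcal F}\mathrm{KL}(p_0\Vert p_P)
 \le\frac{9\epsilon^2T\Delta}{|\mathcal F|}.
\end{equation}
The protocol forces each pair of laws to have total variation distance at least
\(1/3\).  By Pinsker's inequality, each divergence is at least \(2/9\).
\end{proof}

The second test combines two published results.

\begin{lemma}
\label{lem:theta}
Let Pauli words \(P_S\) be indexed by some \(s\)-subsets of an \(L\)-set.
Suppose that \(P_S\) and \(P_{S'}\) commute exactly when
\(|S\cap S'|\equiv s\pmod2\), as Majorana monomials do.  In every state,
\(\sum_S\av{P_S}^2=O_s(L^{\lfloor s/2\rfloor})\).  For \(s=1\) the sum is at
most one.
\end{lemma}

\begin{proof}
The sum is at most the Lov\'asz number of the anticommutation graph
\cite[Prop.~4.8]{hastings}.  This number is one for a complete graph, and it
does not increase on passing to an induced subgraph.  Consider the graph on all
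\(s\)-subsets in which two sets are nonadjacent exactly when their intersection
size lies in a fixed set \(\mathcal L\subseteq\{0,\dots,s-1\}\).  Its Lov\'asz
number is \(\Theta(L^{|\mathcal L|})\) \cite[Thm.~1.2]{linz}.  Here
\(|\mathcal L|=\lfloor s/2\rfloor\).
\end{proof}

\section{Results}
\label{sec:results}

Table~\ref{tab:scaling} summarizes the bounds.  Each lower bound comes from
Lemma~\ref{lem:test}, so it also holds for \(\epsilon^2T\).

\begin{table}[t]
\caption{Preparations per sample of every word of \(\mathcal W_d\).  The first
row is the known endpoint \cite{bonet,zhao,king}.  The last bound also holds
for the integer count \(G\).}
\label{tab:scaling}
\begin{ruledtabular}
\begin{tabular}{lll}
Encoding & Blocks & \(G^*\)\\
\colrule
any & one block & \(\Theta(n^d)\)\\
JW & \(b\) contiguous & \(\Theta(n^{d+\min(d,\lfloor b/2\rfloor)})\)\\
best tree & connected, size \(\le k\) & \(\Theta(n^{2d}/k^d)\)\\
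every tree & single qubits & \(\Theta(n^{2d})\)\\
dressed & single qubits & \(O(n^{2d-c_d})\)\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Jordan--Wigner gains only at the top of the hierarchy}
\label{sec:results-jw}

\begin{theorem}
\label{thm:jw}
For JW with \(b=n/k\) contiguous blocks of size \(k\),
\(G^*=\Theta(n^{d+\min(d,\lfloor b/2\rfloor)})\).
\end{theorem}

\begin{proof}
Put \(o=2\min(d,\lfloor b/2\rfloor)\).  On an interval of modes, \(\gamma_S\)
restricts to the local monomial of its indices in that interval, multiplied by
\(\Pi^z\).  Here \(\Pi\) is the parity operator of the interval, and \(z\) is
the number of later indices in \(S\).

\emph{Lower bound.}  If \(b=1\), apply Lemmas~\ref{lem:test}
and~\ref{lem:theta} to all words of degree \(2d\).  Otherwise, merge the blocks
into \(o\) intervals of at least \(n/(2o)\) modes each.  Let \(\mathcal F\)
consist of the words with one index in each of the first \(o-1\) intervals and
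\(2d-o+1\) indices in the last.  Then \(|\mathcal F|=\Omega(n^{2d})\).

On each interval, all restrictions have the same odd degree and the same
\(z\).  The factors \(\Pi^z\) therefore do not change their commutation
relations.  In a product state, the sum of squared expectations factorizes over
the intervals.  Lemma~\ref{lem:theta} bounds the first \(o-1\) factors by one
and the last by \(O(n^{d-o/2})\).  Hence \(G^*=\Omega(n^{d+o/2})\).

\emph{Upper bound.}  If \(b\ge2d\), use \(G^*\le W\).  Otherwise, independently
in each block, choose a uniform perfect matching of its \(2k\) local Majorana
words.  With probability \(1/2\), measure all pair products; these generate
\(\Pi\).  With probability \(1/2\), choose a uniform local word \(\gamma\) and
a uniform bit \(z\), and measure \(\gamma\Pi^z\) in place of the pair
containing \(\gamma\).  It commutes with the remaining pairs.

A given \(2j\)-set is a union of pairs with probability at least
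\((2k)^{-j}\).  A restriction with \(s\) local indices is thus measured with
probability at least \(\frac14(2k)^{-\lceil s/2\rceil}\).  At most \(o\) blocks
have odd \(s\), so every word is measured with probability at least
\(4^{-b}(2n)^{-d-o/2}\).
\end{proof}

For \(d=2\), the dyadic levels \(k=n\), \(k=n/2\), and \(k\le n/4\) cost order
\(n^2\), \(n^3\), and \(n^4\), respectively.  For the singles-and-doubles bank,
every level with \(k\le n/16\) costs order \(n^{12}\), as QWC does.

\subsection{One entangling block is optimal among trees}
\label{sec:results-tree}

\begin{theorem}
\label{thm:tree}
Let \(1\le k\le n\).
\begin{enumerate}
 \item[(a)] Some tree encoding has \(G^*=O(n^{2d}/k^d)\), using one connected
 block of \(k\) qubits and measuring all other qubits individually.
 \item[(b)] Every tree encoding, with every connected partition into blocks of
 size at most \(k\), has \(G^*=\Omega(n^{2d}/k^d)\).
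\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose a connected root block of \(k\) nodes.  Spread the other nodes
evenly among branches at its \(2k+1\) ports.  Each branch has at most
\(4n/k\) leaves.

On the root block, choose \(k\) disjoint pairs of ports uniformly and measure
their commuting products \(\Gamma_p\Gamma_{p'}\).  Independently on each
branch, choose \(s\in[2d]\) uniformly and then a uniform \(s\)-set of its
leaves, if one exists.  Measure the product of their restrictions to the
branch, which needs only single-qubit bases.

For a word \(\gamma_S\), the ports with an odd number of leaves of \(S\) form
an even set of size at most \(2d\).  They are paired among themselves with
probability at least \((2k+1)^{-d}\).  All occupied branches choose the correct
leaves with probability at least \((2d)^{-2d}(k/4n)^{2d}\).  The product of
these probabilities is \(\Omega(k^d/n^{2d})\).

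(b) Contract each block to a point, and count only the \(2n\) leaves in use.
Put \(w=n/(2d^2)\ge1\).  Repeatedly select a lowest block with more than \(w\)
remaining leaves below it, call it a \emph{hub}, and set aside its subtree.
This selects between one and \(4d^2\) hubs.  Removing only the hubs from the
tree leaves at most \(4d^2(2k+2)\) connected \emph{pieces}, each with at most
\(w\) leaves.  A leaf attached directly to a hub counts as a piece.

Let \(\mathcal F\) consist of the words of degree \(2d\) whose leaves lie in
distinct pieces.  A uniform \(2d\)-set fails this condition with probability at
most \(\binom{2d}{2}w/(2n)\le1/2\).  Thus \(|\mathcal F|=\Omega(n^{2d})\).

Fix the set \(\Sigma\) of occupied pieces.  The restriction of \(\gamma_S\) to
the hubs is a word \(R_\Sigma\) that depends only on \(\Sigma\).  On an occupied
piece, the restriction is \(\Gamma_aR\), where \(a\) is the chosen leaf and
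\(R\) is a product of words of ports leading to hubs.  The factor \(R\) is
fixed by \(\Sigma\).  For \(a\ne a'\), the product \(\Gamma_a\Gamma_{a'}\)
anticommutes with \(\Gamma_a\) and commutes with \(R\).  The restrictions for
different \(a\) therefore anticommute, and their squared expectations sum to at
most one.  In any state that is a product over blocks, it follows that
\begin{equation}
 \sum_{P\in\mathcal F}\av P^2\le\sum_\Sigma\av{R_\Sigma}^2 .
 \label{eq:hubs}
\end{equation}

Now fix one representative leaf in each piece that has a leaf.  Let
\(\gamma(\Sigma)\) be the product of the representatives in \(\Sigma\).  On a
piece adjacent to just one hub, \(\gamma(\Sigma)\) restricts to the identity if
the piece is unoccupied and to one fixed word otherwise.  Since the graph is a
tree, fewer than \(4d^2\) pieces are adjacent to several hubs.  Each of them
admits at most \(2^{4d^2+1}\) restrictions.

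Sort the sets \(\Sigma\) into \(O(1)\) classes according to these last
restrictions.  Within a class, the restrictions commute on every piece, so the
\(R_\Sigma\) have the same commutation relations as the \(\gamma(\Sigma)\).
Lemma~\ref{lem:theta}, with \(L=O(k)\), bounds Eq.~\eqref{eq:hubs} by
\(O(k^d)\).  Lemma~\ref{lem:test} completes the proof.
\end{proof}

For \(d=2\) and \(k=n/4\), changing the tree reduces the cost from
\(\Theta(n^4)\) to \(\Theta(n^2)\) at the same block size.  At \(k=1\), part
(b) covers every tree and every adaptive single-qubit POVM, including the
ancilla-assisted measurement of Ref.~\cite{jiang}.

\subsection{A dressed encoding beats every tree with single-qubit readout}
\label{sec:results-dressed}

\begin{theorem}
\label{thm:main}
For every \(d\ge1\) there is a constant \(c_d>0\) with the following property.
For all large \(n\), some encoding of \(n\) modes on \(n\) qubits has diagonal
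occupation operators and admits a cover of \(\mathcal W_d\) by
\(O(n^{2d-c_d})\) QWC settings.
\end{theorem}

The theorem rests on a combinatorial statement, proved in
Sec.~\ref{sec:results-registers}.

\begin{proposition}
\label{prop:registers}
For every \(d\ge1\) there are a prime \(q\) and a constant \(0<\xi<1\) such
that the following holds for all large \(D\).  On a set \(\mathcal X\) of
\(N=q^{2D}\) labels, there are registers with at most \(N\) qubits in total for
which \(\mathcal X^{2d}\) splits into \(O(N^{2d-\xi})\) classes of pairwise
separated tuples.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the largest \(D\) with \(N=q^{2D}\le\sqrt n\), so that
\(N=\Theta(\sqrt n)\).  Use \(\lfloor n/N\rfloor-1\) bins.  This leaves
\(N\le m<2N\) shared qubits, enough to hold the registers.  Apply
Eqs.~\eqref{eq:label-word} and~\eqref{eq:dress}.  By Lemma~\ref{lem:dress}, the
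result is an encoding with diagonal occupations.

There are \(O((n/N)^{2d})\) choices of \(2d\) distinct bins and of a Majorana
type at each position.  For each choice, Lemma~\ref{lem:separated} turns every
class into one QWC setting.  This uses \(O(n^{2d}N^{-\xi})\) settings.

Every remaining word has degree below \(2d\), has two indices in one bin, or
involves one of the last \(m\) modes.  There are \(O(Nn^{2d-1})\) such words,
and each receives its own setting.  The theorem follows with \(c_d=\xi/2\).
\end{proof}

Hence \(O(n^{2d-c_d}\epsilon^{-2}\log n)\) single-qubit measurement rounds fill
the bank with high probability.  Every tree encoding needs
\(\Omega(n^{2d}\epsilon^{-2})\).

\subsection{Random registers separate almost all tuples}
\label{sec:results-registers}

Two requirements compete in Proposition~\ref{prop:registers}.  For a link to
be served, its labels must receive equal symbols somewhere, so a typical pair
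should share more than \(t\) registers.  Yet (S2) forbids any additional
register shared by a \emph{cross pair} \(a_x,a'_y\).  We meet both requirements
by making cross pairs atypical.

\begin{proof}[Proof of Proposition~\ref{prop:registers}]
\emph{Parameters.}  Set
\begin{gather}
 h=\binom{2d}{2},\qquad \kappa=\frac1{16h},\qquad
 \alpha=\frac{\kappa}{4d+7},\nonumber\\
 \eta=\frac{\alpha}{40d},\qquad \theta=\eta^2,
\end{gather}
and fix an odd prime \(q\ge4/(\alpha\theta)^2\).  Put
\begin{equation}
 r=\lfloor\theta D\rfloor,\quad
 t=\lfloor e^{\alpha r}\rfloor,\quad
 \mu_0=\lceil(\tfrac12-\eta)D\rceil .
\end{equation}
Then \(\ln t=\alpha\theta D-O(1)\).  For large \(D\),
\begin{gather}
 e^{-2\eta^2D}\le t^{-1},\qquad e^{-2\kappa^2D}\le t^{-2d-1},\nonumber\\
 e^{D/\sqrt q}\le t,\qquad q^{-r}\le e^{-\kappa r}\le t^{-4d-7}.
 \label{eq:parameters}
\end{gather}

\emph{Frames.}  Mark half of the \(q+1\) directions in the affine plane
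\(\mathbb F_q^2\), and call a line marked if its direction is marked.  Let
\(\mathcal X=(\mathbb F_q^2)^D\), with \(a(i)\) the \(i\)th point of a label
\(a\).

A \emph{frame} consists of an \(r\)-set \(I\subseteq[D]\) and a marked line
\(L_i\) for each \(i\in I\).  Its domain is
\(U=\{a:a(i)\in L_i\text{ for all }i\in I\}\).  Every domain has size
\(Nq^{-r}\), and the number of frames is
\begin{equation}
 F=\binom Dr\Bigl[\frac{q(q+1)}2\Bigr]^r .
\end{equation}

For two labels, let \(\mu\) count the coordinates at which their points lie on
a common marked line.  Let \(\lambda\le\mu\) count the coordinates at which the
points coincide.  Two distinct points lie on at most one marked line, and a
single point lies on \((q+1)/2\) of them.  The number \(\nu\) of frames
containing both labels therefore satisfies
\begin{equation}
 \binom\mu r\le\nu\le\binom\mu r q^{\lambda}.
 \label{eq:frames}
\end{equation}

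Create \(d\) independent families of registers.  Each family retains each frame
independently with probability
\begin{equation}
 p=\frac{t\ln t}{\binom{\mu_0}{r}},
\end{equation}
and every retained frame gets an independent, uniformly random symbol map.
Here \(p\le1\), because \(\binom{\mu_0}r\ge e^r\ge t^2\).  The registers use at
most \(dFt\le d\,2^Dq^{2r}t\le N\) qubits.  We serve link \(s\) only from
family \(s\).

\emph{Step 1: unserved tuples.}  For two independent uniform labels, each
coordinate contributes to \(\mu\) independently, with probability
\(\frac12+\frac1{2q^2}\).  By Hoeffding's inequality \cite{hoeffding} and
Eq.~\eqref{eq:parameters}, \(\Pr(\mu<\mu_0)\le1/t\).

If \(\mu\ge\mu_0\), at least \(\binom{\mu_0}r\) frames contain the pair.  Each
is retained and assigns equal symbols with probability at least \(p/t\),
independently of the others.  All fail with probability at most
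\(e^{-\ln t}=1/t\).  The expected number of unserved tuples is thus at most
\(2dN^{2d}/t\).  We place them in singleton classes.

\emph{Step 2: cells.}  Assign a pair of distinct positions
\(\{x_i,y_i\}\subseteq[2d]\) to each coordinate \(i\).  Do this so that each of
the \(h\) pairs is assigned to at least \(\lfloor D/h\rfloor\) coordinates.

Fix any frames \(\ell_1,\dots,\ell_d\), retained or not, and let \(I_*\) be the
union of their coordinate sets.  For a tuple in \(\prod_sU_{\ell_s}^2\) and each
\(i\notin I_*\), make the following record.  If \(a_{x_i}(i)\) and
\(a_{y_i}(i)\) are distinct and span an unmarked line, record that line.
Otherwise record a blank.  Tuples with the same records form a \emph{cell} of
these frames.  Summing over all choices of frames gives
\begin{equation}
 \sum_{\mathcal C}|\mathcal C|=F^d(Nq^{-r})^{2d}.
 \label{eq:mass}
\end{equation}

Choose a cell with probability proportional to its size, and then choose
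\(\bm a,\bm a'\) independently and uniformly in it.  Equivalently, the frames
are independent and uniform, \(\bm a\) is uniform in \(\prod_sU_{\ell_s}^2\),
and \(\bm a'\) is resampled from the cell of \(\bm a\).  Cells are product sets,
so different coordinates are independent given the frames.

Fix positions \(x,y\), possibly equal, and consider \(\mu\) and \(\lambda\) for
the cross pair \(a_x,a'_y\).  Given the frames and records, the points
\(a_x(i)\) and \(a'_y(i)\) are independent, and each is uniform on a line or on
the plane.  For a blank record this follows from translation invariance.  The
points coincide with probability at most \(1/q\), and so
\begin{equation}
 \E\,q^{\lambda/2}\le(1+q^{-1/2})^D\le t .
 \label{eq:equal}
\end{equation}

Next let \(i\notin I_*\).  If a line is recorded and
\(\{x,y\}\subseteq\{x_i,y_i\}\), both points lie on that unmarked line.  They
then contribute to \(\mu\) only by coinciding, which has probability \(1/q\).
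In every other case at least one point is uniform on the plane, and the
probability is \(\frac12+\frac1{2q^2}\).

A line is recorded with probability \(\frac12-\frac1{2q^2}\).  Coordinate \(i\)
therefore contributes with probability at most \(\frac14+\frac1q\) when
\(\{x,y\}\subseteq\{x_i,y_i\}\), and at most \(\frac12+\frac1q\) otherwise.
Bound the at most \(dr\) coordinates of \(I_*\) trivially.  For every choice of
frames,
\begin{equation}
 \E\,\mu\le\Bigl(\frac12+\frac1q\Bigr)D-\frac14\Bigl\lfloor\frac Dh\Bigr\rfloor+dr
 \le\Bigl(\frac12-2\kappa\Bigr)D ,
 \label{eq:tilt}
\end{equation}
where we used \(1/q+d\theta\le\kappa\) and took \(D\) large.

\emph{Step 3: bad pairs.}  Call \((\bm a,\bm a')\) \emph{bad} for its cell if
any of the following occurs.
\begin{enumerate}
 \item[(B1)] Some cross pair has \(\mu>(\frac12-\kappa)D\) or
 \(q^\lambda>t^{4d+4}\).
 \item[(B2)] In either tuple, a label at a position outside link \(s\) lies in
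 \(U_{\ell_s}\).
 \item[(B3)] In either tuple, the two labels of a link coincide.
\end{enumerate}
For each cross pair, Hoeffding's inequality and Eq.~\eqref{eq:tilt} bound the
first event in (B1) by \(e^{-2\kappa^2D}\).  Markov's inequality and
Eq.~\eqref{eq:equal} bound the second by \(t^{-2d-1}\).

A label at a position outside link \(s\) is uniform on \(\mathcal X\) and
independent of \(\ell_s\).  Each instance of (B2) thus has probability
\(q^{-r}\).  Each instance of (B3) has probability \(q^r/N\le q^{-r}\).  By
Eq.~\eqref{eq:parameters},
\begin{equation}
 \Pr(\text{bad})=O(t^{-2d-1}).
 \label{eq:bad}
\end{equation}

Suppose the pair is not bad.  Since \(q^D>t^{4d+4}\), no cross pair consists of
equal labels.  Since \(\eta\le\kappa/2\), every cross pair has
\(\mu/\mu_0\le1-\kappa\).  Equations~\eqref{eq:frames}
and~\eqref{eq:parameters} then give
\begin{equation}
 p\,\nu\le(t\ln t)(1-\kappa)^r\,t^{4d+4}\le1/t
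 \label{eq:exclusive}
\end{equation}
for every cross pair.

\emph{Step 4: coloring.}  Fix a cell \(\mathcal C\), and condition on each of
its frames \(\ell_s\) being retained in family \(s\).  This event has
probability \(p^d\).  Let \(J_{\mathcal C}\) count the ordered pairs in
\(\mathcal C^2\) that are both served by these registers but violate (S1) or
(S2).  The count includes each served tuple paired with itself.

For a pair that is not bad, the four labels in each link are distinct.  Both
tuples are therefore served with probability \(t^{-2d}\).  Given this, (S1)
fails with probability at most \(d/t\).  The serving registers cannot violate
(S2), because (B2) is excluded.  All other registers are retained
independently.  By Eq.~\eqref{eq:exclusive}, the probability that one of them
contains one of the \(4d^2\) cross pairs is at most \(4d^3/t\).  Hence
\begin{equation}
 \E J_{\mathcal C}\le|\mathcal C|^2
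 \bigl[\Pr(\text{bad}\mid\mathcal C)+O(t^{-2d-1})\bigr].
 \label{eq:conflicts}
\end{equation}

Color the served tuples of \(\mathcal C\) greedily, giving each the first color
that creates no violation.  Any two color classes are joined by a violating
pair, and each class contains a diagonal pair.  The number of colors is
therefore at most \(\sqrt{J_{\mathcal C}}\).  Each color class is pairwise
separated, and every served tuple belongs to a class in at least one cell.

Sum over cells and apply Jensen's inequality, first to the random registers and
then to the size-weighted choice of cell.  By Eqs.~\eqref{eq:mass},
\eqref{eq:bad}, and~\eqref{eq:conflicts}, the expected number of classes is at
most
\begin{equation}
 O(t^{-d-1/2})\,p^d\sum_{\mathcal C}|\mathcal C|
 =O\bigl(N^{2d}t^{-1/2}(V\ln t)^d\bigr),
 \label{eq:classes}
\end{equation}
where
\begin{equation}
 V=\frac{Fq^{-2r}}{\binom{\mu_0}r}
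 \le\Bigl(\frac{1+1/q}{1-2\eta-2\theta}\Bigr)^r\le e^{9\eta r}.
\end{equation}
Thus \(V^d=O(t^{9/40})\), and Eq.~\eqref{eq:classes} is \(O(N^{2d}t^{-1/4})\).

Adding the singleton classes of Step 1 preserves this bound.  Some realization
of the registers does at least as well as the expectation.  Deleting repeated
tuples makes its cover a partition.  Since
\(t=\Theta(N^{\alpha\theta/(2\ln q)})\), the proposition holds with
\(\xi=\alpha\theta/(8\ln q)\).
\end{proof}

\section{Scope and limitations}
\label{sec:limits}

The theorems concern readout of a reusable bank.  Four qualifications apply.

\begin{enumerate}
 \item \emph{The new exponent is not practical.}  The unoptimized parameters
 give \(c_1\) of order \(10^{-13}\), and the gain appears only at enormous
 \(n\).  Theorem~\ref{thm:main} removes a barrier.
 Theorem~\ref{thm:tree}(a) is the construction simple enough to implement.
 \item \emph{The lower bounds are worst-case statements.}  They concern the
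 complete bank and, for general POVMs, arbitrary mixed states.  A sparse
 retained bank, a single pencil, or a promise on the reference can be cheaper.
 Disconnected blocks are not covered by Theorem~\ref{thm:tree}(b).
 \item \emph{Preparation and conditioning are separate costs.}  The depth of a
 correlated reference depends on the encoding.  Converting word errors into
 energy errors also depends on the overlap matrix.  Neither cost is bounded
 here.
 \item \emph{Eight qubits are outside the asymptotic regime.}  At that size,
 known tools already lower the count \(64\).  For a real reference with fixed
 spin-up and spin-down numbers, only real words commuting with both spin
 parities have nonzero expectation.  A CNOT circuit moves these parities to two
 qubits \cite{tapering}.  The nonidentity real symmetric words on the other six
 split into \(2^5+1=33\) commuting classes \cite{ccks}.
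\end{enumerate}

\section{Discussion}
\label{sec:discussion}

Block size does not determine measurement cost until the encoding is specified.
In JW, parity strings that cross a block boundary prevent most words from
sharing a setting.  A root block avoids this by collecting the relevant
anticommutation relations on \(k\) qubits.  The dressed encoding distributes
them over many overlapping registers.  Within a class, the registers that make
different tuples anticommute cancel from the measured words.

Three problems follow.  First, the optimal exponent for single-qubit readout
over all ancilla-free encodings lies between \(d\) and \(2d-c_d\), and its value
is open.  Second, the register construction may combine with an entangling root
block to beat trees at larger \(k\).  At present it does so for
\(k=o(n^{c_d/d})\).  Third, the comparison should be extended to encodings with
auxiliary qubits and stabilizer constraints \cite{bk}, where each monomial has
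many representatives.

\section{Reproducibility}
\label{sec:reproducibility}

No experiment, simulation, or numerical search was performed.  Beyond standard
probability inequalities, the three theorems use external results only in
Lemma~\ref{lem:theta}, and Theorem~\ref{thm:main} does not use that lemma.  For
fixed \(d\), the frames and cells can be enumerated and colored in time
polynomial in \(n\).  By Markov's inequality, one random draw meets twice the
expected bound with probability at least \(1/2\).  The resulting cover can be
checked word by word.

\section{Conclusion}
\label{sec:conclusion}

For the complete DA-CASE bank, the dyadic hierarchy under Jordan--Wigner costs
\(\Theta(n^{d+\min(d,\lfloor b/2\rfloor)})\) preparations per sample.  A tree
with one entangling block achieves \(\Theta(n^{2d}/k^d)\), the optimum for trees
with connected blocks.  A dressed encoding achieves \(O(n^{2d-c_d})\) settings
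without ancillas or entangling readout gates.  The encoding therefore belongs
in the resource ledger, because it changes the exponent of the measurement cost
while leaving the subspace and its energies unchanged.

\end{document}
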